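\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\tilde{X}}
\newcommand{\tW}{\tilde{W}}
\newcommand{\tB}{\tilde{B}}
\newcommand{\tS}{\tilde{S}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\sing}{sing}

\title{Class groups of nodal threefolds with fewer than $d^4/16$ nodes}
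\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\Ps^4$ be a hypersurface of degree $d$ with $\delta$ nodes. The Ciliberto--Di Gennaro conjecture, now a theorem, describes the non-factorial $X$ with $\delta\leq 2(d-1)(d-2)$. We treat values of $\delta$ of order $d^4$, the largest possible order. If $\delta<d^4/16$, then $\Cl(X)\otimes\Q$ is generated by the hyperplane class and by surfaces of explicitly bounded degree. For $\delta=o(d^4)$ the bound is $(2+o(1))\delta/d^2$, which is optimal. If $X$ is non-factorial and $\delta\leq d^4/96$, then $X$ contains a non-Cartier surface of degree $ab$ on a hypersurface of degree $a$, with $a,b\leq d/2$ and $\delta\geq ab(d-a)(d-b)$. We determine when equality holds. We also prove a factoriality criterion of Reider type for nodal ample divisors on any smooth projective fourfold.
\end{abstract}

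\maketitle

\section{Introduction}
Let $X\subset\Ps^4$ be a complex hypersurface of degree $d$ whose singular locus consists of $\delta$ nodes. The basic non-factorial examples have an equation
\begin{equation}\label{eqCI}
G_1G_2+G_3G_4=0,\qquad \deg G_1=a,\quad \deg G_3=b,\quad 1\leq a\leq b\leq d/2.
\end{equation}
For general $G_i$ there are $ab(d-a)(d-b)$ nodes, and the surface $V(G_1,G_3)$ of degree $ab$ is not a Cartier divisor. One would like to know whether non-factoriality is always caused by surfaces whose degree is controlled by $\delta$ in this way.

Cheltsov \cite{ChelFac} showed that a non-factorial $X$ has at least $(d-1)^2$ nodes, which is the number for $(a,b)=(1,1)$. The Ciliberto--Di Gennaro conjecture \cite{CDG} concerns the next case $(a,b)=(1,2)$: if $X$ is non-factorial and $\delta\leq 2(d-1)(d-2)$, then $X$ contains a plane or a quadric surface. It was settled in \cite{FinWer} for cubics and in \cite{ChelPac,Shramov} for quartics, by Kloosterman \cite{KloMax} for $d\geq 7$, by Kvitko \cite{Kvitko} for $d=6$, and finally by Kloosterman \cite{KloFive} for $d=5$. These results concern at most $2d^2$ nodes, whereas $\delta$ can be of order $d^4$. We answer the question for $\delta$ of that order. By a \emph{surface} on $X$ we mean a prime divisor.

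\begin{theorem}\label{thmGen}
Let $X\subset\Ps^4$ be a nodal hypersurface of degree $d$ with $\delta<d^4/16$ nodes. Then $\Cl(X)\otimes\Q$ is generated by the hyperplane class and by surfaces of degree
\[ e\leq \frac{31\,\delta}{d\,(d-2\delta^{1/4})}.\]
If $\delta\leq d^4/96$, then the surfaces can be chosen with $e<d^2/44$ and $e(d^2-3e)\leq 2\delta$.
\end{theorem}

In particular $e\leq(2+o(1))\delta/d^2$ for $\delta=o(d^4)$. The constant $2$ cannot be lowered, by Example~\ref{exaCI}. If one asks for a single surface, then there is an exact bound, and the extremal threefolds are those in \eqref{eqCI}.

\begin{theorem}\label{thmSharp}
Let $X\subset\Ps^4$ be a non-factorial nodal hypersurface of degree $d$ with $\delta\leq d^4/96$ nodes. Let $a$ be the least degree of a hypersurface containing a non-Cartier surface of $X$. Among the non-Cartier surfaces lying on a hypersurface of degree $a$, let $S$ have least degree, and put $b=(\deg S)/a\in\Q$. Then $a<d/2$, $b\leq d/2$ and
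\[ \delta\geq ab(d-a)(d-b).\]
If equality holds, then $b$ is an integer, $X$ has an equation \eqref{eqCI} with $S=V(G_1,G_3)$, and $X_{\sing}=V(G_1,G_2,G_3,G_4)$.
\end{theorem}

The threshold $d^4/16$ comes from a statement which holds on every fourfold. Its second part has the shape of Reider's theorem \cite{Reider}.

\begin{theorem}\label{thmReider}
Let $W$ be a smooth complex projective fourfold and let $X\subset W$ be an ample divisor whose singular locus consists of $\delta\geq1$ nodes. Suppose that $X^4>16\delta$.
\begin{enumerate}
\item For some $\nu>0$ there is a divisor $Y\in|\nu X|$, not containing $X$, with multiplicity greater than $2\nu$ at every node. For any such $Y$, the space $\Cl(X)\otimes\Q$ is generated by $\Pic(W)$ and the components of $X\cap Y$.
\item If $X$ is not factorial, then it contains a non-Cartier surface $S$ with
\[ X^2\cdot S<4\sum_{p\in X_{\sing}}\mult_pS.\]
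\end{enumerate}
\end{theorem}

Both parts can fail when $X^4=16\delta$, see Example~\ref{exaBorder}. We prove no degree bound for $\delta\geq d^4/16$, and we do not expect the constants $31$ and $96$ to be optimal.

The closest earlier result to Theorem~\ref{thmReider} is due to Cheltsov \cite{ChelNod}, who extended a theorem from \cite{CDG}: a nodal $X\subset\Ps^4$ is factorial if the hypersurfaces of some degree less than $d/2$ through the nodes have only finitely many common points on $X$. On an arbitrary fourfold, Park and Popa \cite{ParkPopa} prove factoriality of nodal members of $|dH|$, with $H$ very ample, when $\delta<d/2$. The Lefschetz theorems for class groups in \cite{RavSri,BreNol} concern general members of linear systems. Theorem~\ref{thmGen} may be compared with Otwinowska's theorem \cite{Otw} on components of small codimension of the Noether--Lefschetz locus, in which the degree of the cycle is fixed and $d$ tends to infinity.

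The papers \cite{KloMax,Kvitko,KloFive} proceed by listing the possible Hilbert functions of an Artinian Gorenstein algebra built from the nodes. We use intersection theory instead. A Weil divisor has an integer local class at each node. By the Hodge--Riemann relations, the sum of the squares of these integers controls its self-intersection. We compare this with the Hodge index theorem on each component of $X\cap Y$, where $Y$ passes through the nodes. The outcome is one inequality, Proposition~\ref{prpKey}, which we use in the proofs of all three theorems.

Section~\ref{secKneser} recalls a linear version of Kneser's theorem and applies it to finite sets of points. Section~\ref{secForm} introduces the quadratic form attached to the nodes and contains the proof of Theorem~\ref{thmReider}. In Section~\ref{secLow} we study surfaces on hypersurfaces of degree less than $d/2$. Theorems~\ref{thmGen} and~\ref{thmSharp} are proved in Section~\ref{secPf}.

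\section{Kneser's theorem}\label{secKneser}
Consider $\C^n$ as an algebra under coordinatewise multiplication. For subspaces $U,U'$ let $UU'$ be the span of all products, and let $\St(U)=\{\lambda\in\C^n\mid\lambda U\subset U\}$.

\begin{theorem}[{Mirandola--Z\'emor \cite[Theorem 3.3]{MZ}}]\label{thmKneser}
For nonzero subspaces $U,U'$ of $\C^n$ one has
\[ \dim UU'\geq\dim U+\dim U'-\dim\St(UU').\]
\end{theorem}

Let $Z\subset\Ps^4$ be finite and fix coordinate vectors for its points. A \emph{relation of degree $N$} on $Z$ is a vector $y\in\C^Z$ with $\sum_p y_pG(p)=0$ for all forms $G$ of degree $N$.

\begin{corollary}\label{corKneser}
Suppose that the relations of degree $N$ on $Z$ are the multiples of one vector $y$, all of whose coordinates are nonzero. If $4a\leq N$ and $Z$ lies on no hypersurface of degree $a$, then $\#Z\geq4\binom{a+4}{4}-2$.
\end{corollary}

\begin{proof}
Let $U_j\subset\C^Z$ be the space of values of the forms of degree $j$, so that $U_jU_k=U_{j+k}$. An element $\lambda$ stabilizes the hyperplane $U_N$ only if $\lambda y$ is a multiple of $y$. Hence $\St(U_N)=\C$. For $j\leq N$ we have $\St(U_j)\subset\St(U_N)$. Applying Theorem~\ref{thmKneser} twice gives
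\[ \#Z-1=\dim U_N\geq\dim U_{4a}\geq2\dim U_{2a}-1\geq4\dim U_a-3.\qedhere\]
\end{proof}

\section{The quadratic form associated to $X_{\sing}$}\label{secForm}
Let $W$ be a smooth projective fourfold and let $X\subset W$ be an ample divisor whose singular locus $\Sigma$ consists of $\delta\geq1$ nodes. Write $L$ for the class of $X$. The Grothendieck--Lefschetz theorem gives $\Pic(X)=\Pic(W)$, see \cite[Section 3.1]{Laz}.

Let $\tW$ be the blow-up of $W$ in $\Sigma$, with exceptional divisor $E=\sum_pE_p$. The strict transform $\tX$ is smooth and has class $L-2E$. It meets $E_p\cong\Ps^3$ in a smooth quadric $Q_p$, whose two rulings we order. The restriction of $E_p$ to $Q_p$ has bidegree $(-1,-1)$. We omit pullbacks from the notation, and we compute triple products on $\tX$ unless stated otherwise.

\begin{construction}
Let $B\subset X$ be a surface. Its strict transform $\tB$ cuts $Q_p$ in a curve of bidegree $(i_p,j_p)$, with $i_p,j_p\geq0$. Put
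\[ m_p(B)=i_p-j_p,\qquad\mu_p(B)=i_p+j_p=\mult_pB,\]
and extend these definitions additively to Weil divisors. The class group of the completed local ring at $p$ is $\Z$, and $m_p(B)$ is the class of $B$ in this group. So $m=(m_p)_{p\in\Sigma}$ embeds $\Cl(X)/\Pic(X)$ in $\Z^\Sigma$. Let $V\subset\R^\Sigma$ be the span of the image, with the standard inner product $\langle\,,\rangle$.

A divisor class on $\tX$ with bidegree $(0,0)$ on every $Q_p$ is the pullback of a Cartier divisor on $X$, so it comes from $W$. The form $(A,A')\mapsto A\cdot A'\cdot L$ on $\NS(W)_\R$ is nondegenerate by the Hodge index theorem. Hence for each $x\in V$ there is a unique $D_x\in\NS(\tX)_\R$ such that
\begin{itemize}
\item $D_x$ has bidegree $(x_p/2,-x_p/2)$ on $Q_p$ for all $p$, and
\item $D_x\cdot A\cdot L=0$ for all $A\in\NS(W)$.
\end{itemize}
Explicitly, $D_{m(B)}\equiv\tB+\frac12\sum_p\mu_p(B)E_p$ modulo $\NS(W)_\R$. Define a symmetric bilinear form on $V$ by
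\[ [x,y]=-D_x\cdot D_y\cdot L.\]
\end{construction}

From the definitions we get
\begin{equation}\label{eqNumbers}
\begin{aligned}
D_x\cdot L\cdot\tB&=-[x,m(B)],&\qquad D_x\cdot E_p\cdot\tB&=-\tfrac12x_pm_p(B),\\
D_x^2\cdot E_p&=-\tfrac12x_p^2,& E_p^2\cdot\tB&=-\mu_p(B).
\end{aligned}
\end{equation}

\begin{lemma}\label{lemHR}
We have $0\leq[x,x]\leq\langle x,x\rangle$ for all $x\in V$. If $W=\Ps^4$, then the two forms coincide.
\end{lemma}

\begin{proof}
The first inequality is the Hodge index theorem, since $L$ is nef and big on $\tX$ and $D_x\cdot L^2=0$.

Let $\alpha\in H^4(\tW,\R)$ be the pushforward of $D_x$. As $\alpha\cdot E_p^2=D_x\cdot E_p^2=0$ for all $p$, the class $\alpha$ comes from $W$. The class $\alpha L$ is that of a real $1$-cycle on $W$ which is orthogonal to $\NS(W)$, so $\alpha L=0$. Thus $\alpha$ is a real primitive class of type $(2,2)$, and the Hodge--Riemann relations give
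\[ 0\leq\alpha^2=D_x^2\cdot(L-2E)=-[x,x]+\langle x,x\rangle.\]
If $W=\Ps^4$, then $\alpha=0$.
\end{proof}

In what follows we read $m^2/\mu$ as $0$ when $m=\mu=0$.

\begin{proposition}\label{prpKey}
Let $Y\equiv tL$, with $t>0$, be an effective divisor on $W$ not containing $X$. Write $X\cap Y=\sum_in_iB_i$ with distinct surfaces $B_i$. Put $m_i=m(B_i)$, $m_{ip}=m_p(B_i)$, $\mu_{ip}=\mu_p(B_i)$ and
\[ w_p=\frac14\sum_in_i\left(\mu_{ip}+\frac{m_{ip}^2}{\mu_{ip}}\right)-t.\]
Then for all $x\in V$
\begin{equation}\label{eqKey}
\sum_in_i\frac{[x,m_i]^2}{L^2\cdot B_i}\geq\sum_pw_px_p^2.
\end{equation}
Moreover $\sum_in_im_i=0$ and $\sum_in_i\mu_{ip}\geq2\mult_pY$, and
\begin{equation}\label{eqWeights}
w_p\geq\tfrac12\mult_pY-t,\qquad w_p\geq\tfrac12\sum_in_i|m_{ip}|-t.
\end{equation}
\end{proposition}

\begin{proof}
The pullback of $Y$ to $\tX$ is $\sum n_i\tB_i+\sum k_pQ_p$, with $k_p\geq\mult_pY$. Restricting to $Q_p$ shows that $\sum_in_im_{ip}=0$ and $\sum_in_i\mu_{ip}=2k_p$. Together with $\mu+m^2/\mu\geq2|m|$ this proves the last assertions. It also gives
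\begin{equation}\label{eqSum}
\sum_in_iD_x^2\cdot\tB_i=-t[x,x]+\frac12\sum_pk_px_p^2\geq\sum_p\Big(\frac14\sum_in_i\mu_{ip}-t\Big)x_p^2,
\end{equation}
where we used Lemma~\ref{lemHR}.

On a resolution of $\tB_i$ the classes $L$ and $E_p$, for $p\in B_i$, are mutually orthogonal. The square of $L$ is positive and that of $E_p$ is $-\mu_{ip}$. By the Hodge index theorem, the component of $D_x$ orthogonal to these classes has nonpositive square. By \eqref{eqNumbers} this means that
\[ D_x^2\cdot\tB_i\leq\frac{[x,m_i]^2}{L^2\cdot B_i}-\sum_p\frac{x_p^2m_{ip}^2}{4\mu_{ip}}.\]
Substituting this in \eqref{eqSum} yields \eqref{eqKey}.
\end{proof}

\begin{corollary}\label{corSpan}
Suppose that $\mult_pY>2t$ for every node $p$ on $Y$. Then the $m_i$ span the space $V_Y=\{x\in V\mid x_p=0\text{ for all }p\notin Y\}$.
\end{corollary}

\begin{proof}
The $m_i$ lie in $V_Y$. If they spanned a proper subspace, then some nonzero $x\in V_Y$ would satisfy $[x,m_i]=0$ for all $i$. This contradicts \eqref{eqKey}, because $w_p>0$ for $p\in Y$.
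\end{proof}

\begin{lemma}\label{lemExist}
Let $\theta$ be a rational number with $(\delta/L^4)^{1/4}<\theta<1/2$. Then there are positive integers $\nu,k$ with $\nu\leq\theta k$ and a divisor $Y\in|\nu L|$, not containing $X$, with multiplicity at least $k$ at every node.
\end{lemma}

\begin{proof}
For large and divisible $l$ we have
\[ h^0(W,\theta lL)=\frac{\theta^4L^4}{24}\,l^4+O(l^3)>\delta\binom{l+3}{4}.\]
So some member of $|\theta lL|$ has multiplicity at least $l$ at every node. Write it as $Y+cX$ with $X\not\subset Y$, and put $\nu=\theta l-c$ and $k=l-2c$. From $c\leq\theta l$ and $2\theta<1$ we get $k>0$ and $\nu\leq\theta k$. Finally $\nu>0$, since $Y$ passes through the nodes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmReider}]
Part (1) follows from Lemma~\ref{lemExist} and Corollary~\ref{corSpan}.

For part (2) take $Y$ as in Lemma~\ref{lemExist}, so that $t=\nu\leq\frac\theta2\sum_in_i\mu_{ip}$ for all $p$. Then $w_p>0$. Since $\mu_{ip}\geq|m_{ip}|$ we also have
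\[ w_p\geq\frac14\sum_in_i\left((1-2\theta)\mu_{ip}+\frac{m_{ip}^2}{\mu_{ip}}\right)\geq\frac{1-\theta}2\sum_in_i\frac{m_{ip}^2}{\mu_{ip}}.\]
As $V\neq0$, we can choose an eigenvector $x$ of $[\,,]$ with respect to $\langle\,,\rangle$. Its eigenvalue lies between $0$ and $1$ by Lemma~\ref{lemHR}. Put $q_i=\sum_px_p^2m_{ip}^2/\mu_{ip}$ and $\sigma_i=\sum_p\mu_{ip}$. The Cauchy--Schwarz inequality gives $[x,m_i]^2\leq\langle x,m_i\rangle^2\leq q_i\sigma_i$. Hence \eqref{eqKey} implies
\[ \sum_in_iq_i\frac{\sigma_i}{L^2\cdot B_i}\geq\sum_pw_px_p^2\geq\frac{1-\theta}2\sum_in_iq_i.\]
The middle term is positive, so not all $q_i$ vanish. Therefore some $i$ satisfies both $q_i>0$ and $\sigma_i\geq\frac{1-\theta}2L^2\cdot B_i>\frac14L^2\cdot B_i$. The surface $S=B_i$ is not Cartier, since $q_i>0$.
\end{proof}

\section{Surfaces on hypersurfaces of degree less than $d/2$}\label{secLow}
From now on $W=\Ps^4$, $X=V(F)$ and $L=dH$, where $H$ is the hyperplane class. A subscript $0$ denotes the section by a general hyperplane, so $X_0\subset\Ps^3$ is a smooth surface. Let $S$ be a divisor of degree $e$ on $X$, and let $S_0^2$ be the self-intersection of $S_0$ on $X_0$. Then $D_{m(S)}=\tS-\frac edH+\frac12\sum\mu_p(S)E_p$, and Lemma~\ref{lemHR} becomes
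\begin{equation}\label{eqDisc}
\sum_pm_p(S)^2=e^2-d\,S_0^2.
\end{equation}
For smooth $S$ this is the classical Chern class count of the nodes on $S$. The right hand side also occurs in the formula for Hochster's theta pairing in \cite{MPSW}.

For singular $S$ the integers $m_p(S)$ can be large. The following variant of the double point formula controls them.

\begin{lemma}\label{lemDouble}
Let $S$ be a reduced effective divisor of degree $e$ on $X$. Then
\[ \sum_p|m_p(S)|\,(|m_p(S)|-1)\leq e(e-1).\]
In particular $\sum_p(|m_p(S)|-1)_+\leq e^2/2$, where $u_+=\max(u,0)$.
\end{lemma}

\begin{proof}
The partial derivatives of $F$ generate the ideal sheaf of $\Sigma$. So they generate the line bundle $M=(d-1)H-E$ on $\tW$. A vector $v\in\C^5$ defines a section of $T_{\Ps^4}(-H)$, which lifts to $\tW$ with at most a simple pole along $E$. Let $N$ be the normal bundle of the local complete intersection $\tS\subset\tW$. We obtain a map $\C^5\otimes\cO_{\tS}\to N(E-H)$. It is surjective at the general point of each component, because $\tS$ is reduced. Consider the sequence
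\[ 0\to\cO_{\tS}(\tS+E-H)\to N(E-H)\to\cO_{\tS}(M)\to0\]
coming from $\tS\subset\tX\subset\tW$. The induced map $\C^5\otimes\cO_{\tS}\to\cO_{\tS}(M)$ is the surjection $v\mapsto\partial_vF$. Its kernel $K$ is a vector bundle of rank $4$, with a map $\psi\colon K\to\cO_{\tS}(\tS+E-H)$ which is nonzero on each component.

Over each component the total space of $K$ is irreducible of dimension $6$. So the zero locus of $\psi$ in this total space has dimension at most $5$, and its fibre over a general $v\in\C^5$ is finite. Such a $v$ is a section of $K$ on the curve $\{\partial_vF=0\}\cap\tS$, which has class $M\cdot\tS$, and $\psi(v)$ has finitely many zeros on this curve. If $(i_p,j_p)$ is the bidegree of $\tS$ on $Q_p$, we conclude that
\[ 0\leq(\tS+E-H)\cdot M\cdot\tS=(d-1)(S_0^2-e)-\sum_p(2i_pj_p-i_p-j_p).\]
Combining this with \eqref{eqDisc} gives
\[ \sum_p\big(i_p(i_p-1)+j_p(j_p-1)\big)\leq e^2-S_0^2-(d-1)e.\]
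Adjunction on the components of $S_0$ shows that $S_0^2\geq-(d-2)e$. Since $|m_p(S)|\leq\max(i_p,j_p)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lemSection}
Let $Y=V(G)$ be an integral hypersurface of degree $a<d/2$, and write $X\cap Y=\sum n_iB_i$.
\begin{enumerate}
\item If $n_i\geq2$, then $Y$ is singular along $B_i$. In particular $B_i$ lies on a hypersurface of degree $a-1$.
\item Every linear relation among the $m(B_i)$ is a multiple of $\sum n_im(B_i)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $X$ and $Y$ are tangent along $B_i$, so their Gauss maps agree on a general hyperplane section $C$ of $B_i$. The curve $C$ contains no node. Hence on the normalization of $C$ the first map pulls $\cO(1)$ back to a bundle of degree $(d-1)\deg C$. For the second map this degree is at most $(a-1)\deg C$, a contradiction.

(2) Suppose that $\sum c_im(B_i)=0$ with $c_i\in\Z$. Then $\sum c_iB_i\sim hH$ for some $h$, and $\sum(ac_i-hn_i)B_i$ is the divisor of a rational function. It suffices to show that the restriction $u$ of this function to $X_0$ is constant.

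The form $G\,du/u$ is a section of $\Omega^1_{X_0}(a)$. It lifts to a section $\omega$ of $\Omega^1_{\Ps^3}(a)$, because $H^1(\cO_{X_0}(a-d))$ and $H^1(\Omega^1_{\Ps^3}(a-d))$ vanish. Now $G^2d(\omega/G)$ lies in the kernel of
\[ H^0(\Omega^2_{\Ps^3}(2a))\to H^0(\Omega^2_{X_0}(2a)).\]
This map is injective, because $H^0(\Omega^2_{\Ps^3}(2a-d))$ and $H^0(\Omega^1_{X_0}(2a-d))$ vanish. So $\omega/G$ is closed, with at most a simple pole along the irreducible surface $Y_0$. It is therefore logarithmic along the smooth locus of $Y_0$, with constant residue. The residue theorem on a general line shows that this residue is zero. Hence $\omega/G$ is a regular form on $\Ps^3$, so it vanishes and $du=0$.
\end{proof}

For $a<d/2$ and $0\leq e\leq ad/2$ put
\[ \varphi_a(e)=\frac{d-a}a\,e\,(ad-e).\]
This function increases with $e$. If $e=ab$, then $\varphi_a(e)=ab(d-a)(d-b)$, and
\begin{equation}\label{eqPhi}
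\varphi_a(e)-\tfrac12e(d^2-2e)=\tfrac12e(d-2a)(d-2b)\geq0.
\end{equation}

\begin{proposition}\label{prpCount}
Let $Y$ be as in Lemma~\ref{lemSection}. Let $S\neq0$ be a sum of distinct components $B_i$ with $n_i=1$, and suppose that $e=\deg S\leq ad/2$. Then
\[ \sum_p|m_p(S)|\geq\varphi_a(e)\qquad\text{and}\qquad e(d^2-3e)\leq2\delta.\]
If $\delta\leq d^4/96$, then $e<d^2/44$.
\end{proposition}

\begin{proof}
Put $m=m(S)$, $e_i=\deg B_i$, $e'=ad-e$ and $t=a/d$. By Lemma~\ref{lemSection}(2) there is a vector $x$ in the span of the $m_i$ with
\[ \langle x,m_i\rangle=\begin{cases}e_i/e&\text{if }B_i\subset S,\\-e_i/e'&\text{otherwise.}\end{cases}\]
Then $\langle x,m\rangle=1$, and the left hand side of \eqref{eqKey} equals $d^{-2}(1/e+1/e')=a/(dee')$.

If $x_p\neq0$, then $p\in Y$, so $w_p>0$. As $\sum n_im_i=0$, the second bound in \eqref{eqWeights} gives $w_p\geq|m_p|-t$. Since $m_p$ is an integer, it follows that $w_p\geq(1-t)|m_p|$ whenever $x_p\neq 0$. So \eqref{eqKey} gives $\sum_p|m_p|x_p^2\leq1/\varphi_a(e)$, and
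\[ 1=\langle x,m\rangle^2\leq\sum_p|m_p|\cdot\sum_p|m_p|x_p^2\leq\frac{1}{\varphi_a(e)}\sum_p|m_p|.\]
This is the first inequality. With Lemma~\ref{lemDouble} and \eqref{eqPhi} we find
\[ \delta\geq\sum_p|m_p|-\sum_p(|m_p|-1)_+\geq\varphi_a(e)-\tfrac12e^2\geq\tfrac12e(d^2-3e).\]
Finally $e<d^2/4$, and the concave function $e(d^2-3e)$ exceeds $d^4/48$ at both $e=d^2/44$ and $e=d^2/4$.
\end{proof}

It remains to find hypersurfaces of degree less than $d/2$. The defect formula \cite{Dimca,Cynk} says that $\dim V$ equals the dimension of the space of relations of degree $2d-5$ on $\Sigma$. We need the well-known refinement that supports correspond, and we include an argument for it.

\begin{lemma}\label{lemSupport}
There are nonzero constants $c_p$ such that $x\mapsto(c_px_p)_p$ maps $V\otimes\C$ isomorphically onto the space of relations of degree $2d-5$ on $\Sigma$.
\end{lemma}

\begin{proof}
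Let $U=X\setminus\Sigma$. The first Chern class, the conormal sequence and the local cohomology sequence give maps
\[ \Cl(X)\to H^1(\Omega^1_U)\to H^2(\cO_U(-d))\to\bigoplus_pH^3_p(\cO_X(-d))\to H^3(\cO_X(-d)).\]
The last two compose to zero. The image of a divisor $B$ in $H^3_p$ can be computed on the punctured spectrum $U_p$ of the completed local ring at $p$. It therefore equals $m_p(B)\xi_p$ for a fixed element $\xi_p$.

We have $\xi_p\neq0$. Indeed, $H^1(U_p,\cO)=0$, so the second map is injective on $U_p$. The third map is an isomorphism there. Moreover $H^1(U_p,\Omega^1)$ can be computed on the punctured affine cone over $Q_p$. Its part of weight zero is $H^{1,1}(Q_p)$ modulo the hyperplane class, and a ruling is nonzero in this quotient.

Multiplication by a partial derivative of $F$ factors through the map $\cO_U(-d)\to\Omega^1_{\Ps^4}|_U$, so it kills $\xi_p$. These derivatives generate the maximal ideal at $p$. Hence $\xi_p$ spans the socle of $H^3_p$. By local duality its image in $H^3(\cO_X(-d))=H^0(\cO_X(2d-5))^*$ is a nonzero multiple $c_p$ of the evaluation at $p$. Thus $x\mapsto(c_px_p)$ is an injective map from $V\otimes\C$ to the space of relations. It is surjective by the defect formula.
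\end{proof}

As in \cite[Section 5]{KloMax}, we now pass to minimal dependent sets of nodes.

\begin{proposition}\label{prpLow}
If $\delta\leq d^4/96$, then $V$ is spanned by vectors $m(B)$, where $B\subset X$ is a surface lying on a hypersurface of degree less than $d/2$.
\end{proposition}

\begin{proof}
If $d\leq3$ there are no nodes. If $d=4$ there are at most two, and $V=0$ by Lemma~\ref{lemSupport}. So let $d\geq5$.

The space $V$ is spanned by its nonzero vectors of minimal support. Let $x$ be one of these, with support $Z$. Every vector of $V$ supported on $Z$ is a multiple of $x$. By Lemma~\ref{lemSupport}, the set $Z$ satisfies the hypothesis on relations in Corollary~\ref{corKneser}, with $N=2d-5$. Put $a=\lfloor(2d-5)/4\rfloor$. Then $(d-4)/2\leq a<d/2$, and
\[ 4\binom{a+4}4-2\geq\frac{(d+4)(d+2)d(d-2)}{96}-2>\frac{d^4}{96}.\]
Hence $Z$ lies on a hypersurface $Y$ of degree $a$. Now $x\in V_Y$, and Corollary~\ref{corSpan} applies with $t=a/d<1/2$.
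\end{proof}

\section{Proof of the Theorems}\label{secPf}

\begin{proof}[Proof of Theorem~\ref{thmGen}]
Suppose first that $\delta\leq d^4/96$. Let $V'\subset V$ be spanned by the classes of the surfaces whose degree satisfies $e<d^2/44$ and $e(d^2-3e)\leq2\delta$. These surfaces have $e\leq\frac{88}{41}\delta/d^2$, so they also satisfy the first bound of the theorem. By Proposition~\ref{prpLow} it suffices to show that $m(B)\in V'$ whenever $B$ lies on an integral hypersurface $Y$ of degree $a<d/2$.

We use induction on $a$. Write $X\cap Y=\sum n_iB_i$. If $n_i\geq2$, then $m_i\in V'$ by Lemma~\ref{lemSection}(1) and induction; this case does not occur for $a=1$. If $n_i=1$ and $\deg B_i\leq ad/2$, then $m_i\in V'$ by Proposition~\ref{prpCount}. At most one component remains, and its class lies in $V'$ because $\sum n_im_i=0$.

Suppose now that $d^4/96<\delta<d^4/16$, and put $\tau=\delta^{1/4}/d$. We use a differentiation argument of the kind found in \cite{EKL}. For rational $\theta$ with $\tau<\theta<1/2$, Lemma~\ref{lemExist} gives a form $G$ of degree $\nu d$, not divisible by $F$, with multiplicity at least $k\geq\nu/\theta$ at every node. After replacing $G$ by a power, we may assume that $s=k-2\nu-1$ is positive. Let $\Gamma$ be the locus where $G$ has multiplicity greater than $s$.

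Consider the linear system of forms of degree $\nu d$ with multiplicity greater than $2\nu$ at every node. It contains the product of any derivative of $G$ of order $s$ with any form of degree $s$. So it defines an injective morphism on $\Ps^4\setminus\Gamma$. By Bertini's theorem, for a general member $Y$ only one component of $X\cap Y$ is not contained in $\Gamma$. By Corollary~\ref{corSpan} and the relation $\sum n_im_i=0$, the classes of the other components span $V$. Each of these occurs in $X\cap V(G)$ with multiplicity at least $s+1$. Hence the sum of their degrees is at most
\[ \frac{\nu d^2}{k-2\nu}\leq\frac{\theta d^2}{1-2\theta}.\]
This sum is an integer. For $\theta$ close enough to $\tau$ it is therefore at most
\[ \frac{\tau d^2}{1-2\tau}=\frac{\tau^{-3}\,\delta}{d\,(d-2\delta^{1/4})},\]
and $\tau^{-3}<96^{3/4}<31$.
\end{proof}

We turn to Theorem~\ref{thmSharp} and keep its notation and hypotheses. Proposition~\ref{prpLow} shows that $a<d/2$. Let $Y=V(G)$ be a hypersurface of degree $a$ containing $S$. It is integral, by the minimality of $a$. Put $e=\deg S=ab$ and $\varphi=\varphi_a$. We divide the argument into four lemmas.

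\begin{lemma}\label{lemReduced}
The divisor $X\cap Y$ is reduced and has at least two components, all of degree at least $e$. In particular $b\leq d/2$.
\end{lemma}

\begin{proof}
Since $m(S)\neq0$ and $\sum n_im_i=0$, there are at least two components. Suppose that one of them is Cartier. Then its ideal is $(F,G')$ for some form $G'$. As $\deg G<d$, the form $G'$ divides $G$. So this component is all of $X\cap Y$, a contradiction. Hence no component is Cartier. By the choice of $S$ they all have degree at least $e$. By the choice of $a$ and Lemma~\ref{lemSection}(1) they all have multiplicity one.
\end{proof}

\begin{lemma}\label{lemThree}
If $X\cap Y$ has at least three components, then $\delta>\varphi(e)$.
\end{lemma}

\begin{proof}
Write $X\cap Y=T_1+T_2+T_3$ with nonzero effective divisors $T_i$. Let $u_i$ be the smaller of $\deg T_i$ and $ad-\deg T_i$. Then $e\leq u_i\leq ad/2$. Apply Proposition~\ref{prpCount} and Lemma~\ref{lemDouble} to $T_i$ or to its complement in $X\cap Y$, whichever has degree $u_i$. This gives
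\[ \sum_p|m_p(T_i)|\geq\varphi(u_i),\qquad\sum_p(|m_p(T_i)|-1)_+\leq\tfrac12u_i^2,\qquad u_i<\frac{d^2}{44}.\]
By \eqref{eqPhi} the last inequality implies $\varphi(u_i)>21u_i^2$. At each node the three integers $m_p(T_i)$ add up to zero, so
\[ \sum_i|m_p(T_i)|=2\max_i|m_p(T_i)|\leq2+2\sum_i(|m_p(T_i)|-1)_+.\]
Summing over the nodes, we obtain $2\delta\geq\sum_i(\varphi(u_i)-u_i^2)\geq3\cdot\frac{20}{21}\varphi(e)$.
\end{proof}

\begin{lemma}\label{lemTwo}
If $X\cap Y$ has two components, then $\delta\geq\varphi(e)$. If equality holds, then $S_0^2=e(a+b-d)$.
\end{lemma}

\begin{proof}
Put $m=m(S)$, $e'=ad-e$ and $\gamma=dee'/a$. Then $\varphi(e)=\gamma-ee'$ and $\gamma>2ee'\geq2e^2$. Let
\[ \Delta=\sum_pm_p^2,\qquad\epsilon=\sum_p(m_p^2-1)_+,\]
so that $\delta\geq\Delta-\epsilon$. For an integer $n\geq2$ we have $n^2-1\leq\frac32n(n-1)$ and $n^2-1\leq\frac34n^2(n-1)$. The first of these and Lemma~\ref{lemDouble} give $\epsilon\leq\frac32e^2$.

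If $\Delta\geq4\gamma/3$, then
\[ \delta-\varphi(e)\geq\tfrac13\gamma+ee'-\tfrac32e^2>\left(\tfrac23+1-\tfrac32\right)e^2>0.\]

Suppose that $\Delta<4\gamma/3$. The two components have classes $m$ and $-m$. So \eqref{eqKey} and \eqref{eqWeights}, applied with $x=m$, give
\[ \frac{\Delta^2}\gamma\geq\sum_pm_p^2\left(|m_p|-\frac ad\right)\geq\left(1-\frac ad\right)\Delta+\frac43\epsilon.\]
Multiplying by $\gamma/\Delta$, we get $\Delta\geq\varphi(e)+\frac{4\gamma}{3\Delta}\epsilon$. Hence $\delta\geq\Delta-\epsilon\geq\varphi(e)$. Equality forces $\epsilon=0$ and $\Delta=e(d-a)(d-b)$. The value of $S_0^2$ then follows from \eqref{eqDisc}.
\end{proof}

\begin{lemma}\label{lemCI}
If $S_0^2=e(a+b-d)$, then $b$ is an integer and $S$ is the complete intersection of $Y$ with a hypersurface of degree $b$.
\end{lemma}

\begin{proof}
The integral curve $C=S_0$ lies on the smooth surface $X_0$. So it is a local complete intersection in $\Ps^3$, with normal bundle of degree $S_0^2+de=e(a+b)$. Blow up $\Ps^3$ along $C$ and let $\Phi$ be the exceptional divisor. On this blow-up
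\[ H^3=1,\qquad H^2\Phi=0,\qquad H\Phi^2=-e,\qquad\Phi^3=-e(a+b).\]
By Lemma~\ref{lemReduced}, the surface $Y_0$ is smooth at the general point of $C$. So its strict transform $Y'$ has class $aH-\Phi$. Using $e=ab$ we find
\[ (\Phi-bH)\cdot H\cdot Y'=0,\qquad(\Phi-bH)^2\cdot Y'=0.\]
By the Hodge index theorem on a resolution, $\Phi-bH$ is numerically trivial on $Y'$. In particular $Y'$ contains no fibre of $\Phi\to C$. This means that at each point of $C$ the equation of $Y_0$ is one of two generators of the ideal of $C$. Hence $C$ is a Cartier divisor on $Y_0\cong Y'$, numerically equivalent to $bH$.

It follows that the class of $C$ in $H^2(Y_0,\Z)/\Z H$ is torsion. This group is torsion free by the Lefschetz theorem \cite[Section 3.1]{Laz}. Moreover $\Pic(Y_0)$ injects into $H^2(Y_0,\Z)$, since $H^1(\cO_{Y_0})=0$. So $b\in\Z$ and $C\sim bH$. Thus $C$ is a complete intersection of type $(a,b)$.

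Consequently $H^1(\mathcal I_{C/\Ps^3}(j))=0$ for all $j$, and the maps $H^1(\mathcal I_S(j-1))\to H^1(\mathcal I_S(j))$ are surjective. These groups vanish for $j<0$ because $S$ is integral, so they vanish for all $j$. Therefore the form of degree $b$ which cuts out $C$ on $Y_0$ lifts to a form vanishing on $S$. Together with $G$ it defines a complete intersection of degree $e$ containing $S$, which must equal $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSharp}]
The inequalities follow from Proposition~\ref{prpLow} and Lemmas~\ref{lemReduced}, \ref{lemThree} and~\ref{lemTwo}. If $\delta=\varphi(e)$, then $S=V(G_1,G_3)$ with $\deg G_1=a$ and $\deg G_3=b$, by Lemmas~\ref{lemThree}, \ref{lemTwo} and~\ref{lemCI}. So $F=G_1G_2+G_3G_4$. Each common zero of the $G_i$ is a singular point of $X$. As it is a node, the differentials of the $G_i$ are independent there. Hence there are $ab(d-a)(d-b)=\delta$ common zeros, and these are all the nodes.
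\end{proof}

We finish with the examples which show that the bounds are sharp.

\begin{example}\label{exaCI}
Let $X$ be given by \eqref{eqCI} with general $G_i$. By Bertini's theorem $X_{\sing}=V(G_1,G_2,G_3,G_4)$, and this set consists of $ab(d-a)(d-b)$ nodes. The degrees of the $G_i$ add up to $2d$, so the relations of degree $2d-5$ on this complete intersection form a space of dimension one. The surface $S=V(G_1,G_3)$ has $m_p(S)=\pm1$. So $\Cl(X)$ is generated by $H$ and $S$. Let $R=V(G_1,G_4)\sim aH-S$.

An effective non-Cartier divisor has class $hH+\lambda S$ or $hH+\lambda R$, with $\lambda\geq1$. On $X_0$ the curve $S_0$ is disjoint from $V(G_2,G_4)$, and $R_0$ is disjoint from $V(G_2,G_3)$. The latter two curves are irreducible, with self-intersections $(d-a)(d-b)(d-a-b)$ and $b(d-a)(b-a)$. So they are nef, and $h\geq0$ in both cases. Hence every non-Cartier surface has degree at least $ab$. A hypersurface section containing one has degree at least $\deg S+\deg R=ad$.

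Thus equality holds in Theorem~\ref{thmSharp} for all integers $a\leq b\leq d/2$ with $ab(d-a)(d-b)\leq d^4/96$. For $d$ even and $b=d/2$, the least degree of a non-Cartier surface is $e=ad/2$, and $e(d^2-2e)=2\delta$. In particular $e>2\delta/d^2$.
\end{example}

\begin{example}\label{exaBorder}
Take $a=b=d/2$ in Example~\ref{exaCI}. Then $X$ is non-factorial and $X^4=16\delta$. The forms $G_i$ show that $N=dH-2E$ is nef on $\tW$, and $N^4=0$. Every surface $B\subset X$ satisfies
\[ X^2\cdot B-4\sum_p\mult_pB=N^2\cdot\tB\geq0.\]
A divisor in $|\nu X|$ with multiplicity greater than $2\nu$ at every node would have a strict transform of negative degree against $N^3$, so no such divisor exists. Hence both parts of Theorem~\ref{thmReider} fail for $X$.
\end{example}

\end{document}
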